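\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\gp}{\mathfrak{p}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Infinite generation in degree $5$]{A short proof of infinite generation for a space monomial prime of degree $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic $0$. Kurano proved that the prime ideal of the curve $(t^5,t^{103},t^{169})$ has a non-Noetherian symbolic Rees algebra. We give a short, self-contained proof, based on one inequality of B\'ezout type for polynomials in two variables. It uses no cohomology, no reduction modulo a prime and no computer.
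\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $S=K[x,y,z]$. Given pairwise coprime positive integers $a,b,c$, we write $\gp=\gp_K(a,b,c)$ for the prime ideal of the curve $(T^a,T^b,T^c)$. It is called a {\em space monomial prime} of {\em degree} $\min\{a,b,c\}$. Its symbolic powers are $\gp^{(r)}=\gp^rS_\gp\cap S$, and its {\em symbolic Rees algebra} is
\[
R_s(\gp)=\bigoplus_{r\ge0}\gp^{(r)}t^r\subset S[t].
\]
Being a graded ring with degree zero part $S$, it is Noetherian exactly when it is a finitely generated $S$-algebra.

The question of finite generation goes back to Cowsik~\cite{Cowsik}. Huneke~\cite{Hu} found a criterion for it, and Cutkosky~\cite{C} expressed the criterion in terms of curves on a blow-up of a weighted projective plane. Finite generation holds in degrees $1,2,3,4$ and $6$; see \cite{C}. Goto, Nishida and Watanabe~\cite{GNW} found the first space monomial primes for which it fails. Degree $5$ stayed open (see \cite{GGK4}) until Kurano~\cite{K} proved the following.

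\begin{Theorem}[Kurano]\label{main}
If $K$ is a field of characteristic $0$, then the ring $R_s(\gp_K(5,103,169))$ is not Noetherian. Equivalently, it is not a finitely generated $S$-algebra.
\end{Theorem}

The proof in \cite{K} has three parts. It first finds a negative curve of degree $2065$ and multiplicity $7$, and shows that it is a smooth rational curve on the blow-up. Next, using line bundles on thickenings of this curve and the vanishing of an $H^1$, it reduces the theorem to $[\gp^{(59)}]_{17407}=0$. Finally, it proves this equality in characteristic $2$ by constructing $105$ generators of $\gp^{(59)}$.

Here we exclude all the multiples $(17407m,59m)$ of this degree and multiplicity at once, so the second and third parts are not needed. We set $x=1$ and let $f$ be the equation of the negative curve. Finite generation would give a polynomial $g$ with the same numerical invariants as an explicit product $u=(D_3D_4^{14})^m$. After scaling $g$, the difference $u-g$ must be divisible by $f$ but not by $f^2$. This forces $u-g$ to contain a monomial that occurs in neither $u$ nor $g$. The only computation is the expansion of three polynomials, the longest of which has eleven terms. The same argument gives infinitely many examples of degree $5$ (Remark~\ref{family}).

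Several ingredients come from earlier work. The negative curve is Kurano's, and the recursion (\ref{rec}) is, up to signs and with $x=1$, the beginning of the list of elements that he uses over $\bF_2$ in \cite[Section~4]{K}. Gonz\'alez-Anaya, Gonz\'alez and Karu~\cite{GGK3} replaced positive characteristic methods and cohomology by explicit polynomials and Newton polygons for other families of negative curves. Our comparison of $g$ with a known polynomial modulo $f$ is in the spirit of their work. Proposition~\ref{bezout} is a special case of Bernstein's bound~\cite{B}, and Proposition~\ref{huneke} is a case of the necessity in the criteria of Huneke and Cutkosky. We prove both directly.

Section~2 constructs $f$ and proves the inequality. Section~3 obtains $g$ from finite generation. Section~4 shows that $g$ cannot exist.

\section{Negative curve}

From now on $\operatorname{char}K=0$ and $\gp=\gp_K(5,103,169)$. We grade $S$ by giving $x,y,z$ the degrees $5,103,169$. Since $\gp$ stays prime under field extension, its symbolic powers commute with field extension, and finite generation passes from $K$ to its algebraic closure. So we may assume that $K$ is algebraically closed.

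Consider the five points
\[
Z=\{(\zeta,\zeta^3)\mid \zeta^5=1\}
\]
of the $(y,z)$-plane. For $0\ne h\in K[y,z]$, let $\mu(h)$ be the least multiplicity of $h$ at a point of $Z$. For a homogeneous $0\neq G\in S$, put $\overline G=G(1,y,z)$. Then
\begin{equation}\label{order}
G\in\gp^{(r)}\iff \mu(\overline G)\ge r .
\end{equation}
Indeed, the map $K^\times\times K^2\to K^3$, $(T,y,z)\mapsto(T^5,T^{103}y,T^{169}z)$, is \'etale. It pulls $V(\gp)$ back to $K^\times\times Z$, and $G$ back to $T^{\deg G}\overline G$. Hence the order of $G$ along $V(\gp)$ equals the multiplicity of $\overline G$ at each point of $Z$.

We use two weights on the monomials of $K[y,z]$:
\[
\alpha(y^jz^k)=11j+18k,\qquad \beta(y^jz^k)=2k-j .
\]
For $h\ne0$, let $\alpha(h)$ be the largest $\alpha$-weight of a term of $h$, and let $h_\alpha$ be the sum of the terms of that weight. Define $\beta(h)$ and $h_\beta$ likewise. Under multiplication, the weights add and the leading forms multiply.

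The polynomials $A=y^3-z$, $B=z^2-y$ and $C=y^2z-1$ vanish on $Z$. Put
\begin{equation}\label{rec}
\begin{aligned}
D_2&=C^2-yAB, & D_3&=CD_2-AB^2,\\
D_4&=BD_3-A^2D_2,\qquad & f&=D_2^2D_3-A^3D_4 .
\end{aligned}
\end{equation}
These formulas show that $\mu(D_i)\ge i$ and $\mu(f)\ge7$. Expanding, with the terms in decreasing order of $\alpha$-weight, we get
\begin{equation}\label{expand}
\begin{aligned}
D_2&=yz^3+y^5-3y^2z+1,\\
D_3&=y^7z+z^5-y^4z^2-3yz^3-2y^5+5y^2z-1,\\
D_4&=z^7-y^{11}+y^4z^4+4y^8z-5yz^5-8y^5z^2\\
&\qquad+11y^2z^3+y^6-3y^3z-2z^2+y .
\end{aligned}
\end{equation}
There is no need to expand $f$.

\begin{Proposition}\label{curve}
\begin{enumerate}
\item We have
\[
f_\alpha=y^2(z^{11}+y^{18}),\quad \alpha(f)=220,\qquad
f_\beta=z^{10}(y^2z+1),\quad \beta(f)=20 .
\]
The Newton polygon of $f$ has vertices $(0,0)$, $(20,0)$, $(2,11)$, $(0,10)$.
\item The polynomial $f$ is irreducible, and its multiplicity at each point of $Z$ is exactly $7$.
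\item There is $\Phi\in S_{2065}$ with $\overline\Phi=f$ and $\Phi\equiv y^2z^{11}\pmod x$. If $G\in S$ is homogeneous and $f$ divides $\overline G$, then $\Phi$ divides $G$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Write $O(n)$ for a sum of terms of $\alpha$-weight at most $n$. Then
\begin{align*}
D_2^2D_3&=\bigl(yz^3+O(55)\bigr)^2\bigl(y^7z+z^5+O(80)\bigr)=y^9z^7+y^2z^{11}+O(215),\\
A^3D_4&=\bigl(y^3+O(18)\bigr)^3\bigl(z^7-y^{11}+O(116)\bigr)=y^9z^7-y^{20}+O(215).
\end{align*}
This gives $f_\alpha$. The $\beta$-leading forms of $A,D_2,D_3,D_4$ are $-z,yz^3,z^5,z^7$. So those of $D_2^2D_3$ and $A^3D_4$ are $y^2z^{11}$ and $-z^{10}$, both of weight $20$. This gives $f_\beta$. Together with $f(0,0)=-1$, the two leading forms determine the Newton polygon.

(2) Let $f=f_1f_2$. The irreducible polynomial $z^{11}+y^{18}$ divides, say, $(f_1)_\alpha$. As $\deg_zf=11$, we get $f_2\in K[y]$. Then $f_2$ divides $y^2$, the coefficient of $z^{11}$ in $f$. Since $f(0,0)\ne0$, it is a constant.

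By (\ref{rec}), $f\equiv C^7\pmod A$. Thus $f(y,y^3)=(y^5-1)^7$, and the multiplicity of $f$ at a point of $Z$ is at most $7$.

(3) Grade $K[y,z]$ by the residue of $103j+169k$ in $\bZ/5\bZ$. By (\ref{rec}), $f$ is homogeneous of degree $0$. On its Newton polygon, $103j+169k$ takes its maximum $2065$ only at $(2,11)$. Multiplying each term of $f$ by the appropriate power of $x$ therefore gives $\Phi$. Suppose that $G\in S_d$ and $\overline G=fh$. Then the monomials of $h$ satisfy $103j+169k\equiv d \pmod 5$ and $103j+169k\le d-2065$. Hence $h=\overline H$ for some $H\in S_{d-2065}$, and $G=\Phi H$.
\end{proof}

Since $2065/7<\sqrt{5\cdot103\cdot169}$, the element $\Phi\in\gp^{(7)}$ is the negative curve of \cite{K}. The following inequality is our main tool.

\begin{Proposition}\label{bezout}
If $h\in K[y,z]$ is not divisible by $f$, then
\[
\alpha(h)+\beta(h)\ge35\,\mu(h).
\]
\end{Proposition}

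\begin{proof}
Let $\Gamma$ be the smooth projective model of the curve $f=0$. Let $P\in\Gamma$ be a pole of $y$ or of $z$. Since the terms of $f$ add up to zero on $\Gamma$, their least order at $P$ is attained at least twice. So $(-\ord_Py,-\ord_Pz)$ is an outer normal to an edge of the Newton polygon. It has a positive coordinate, so it equals $n(11,18)$ or $n(-1,2)$ for an integer $n\ge1$.

Counted with multiplicity, $y$ has $\deg_zf=11$ poles and $z$ has $\deg_yf=20$ poles. The first count shows that there is exactly one point $P_\alpha$ of the first kind, and that it has $n=1$. The second count then shows the same for a point $P_\beta$ of the second kind. Therefore $h$ is regular on $\Gamma\setminus\{P_\alpha,P_\beta\}$, and
\[
\ord_{P_\alpha}h\ge-\alpha(h),\qquad \ord_{P_\beta}h\ge-\beta(h).
\]
The orders of $h$ at the points above a given point of $Z$ add up to the local intersection number of $f$ and $h$, which is at least $7\mu(h)$. The divisor of $h$ has degree zero, so $0\ge5\cdot7\mu(h)-\alpha(h)-\beta(h)$.
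\end{proof}

\section{Huneke's condition}

The next proposition is the only place where finite generation is used. Note that $17407=103\cdot169$ and $2065=35\cdot59$.

\begin{Proposition}\label{huneke}
Suppose that $R_s(\gp)$ is Noetherian. Then there are an integer $m\ge1$ and a polynomial $g\in K[y,z]$, not divisible by $f$, such that $\mu(g)\ge59m$ and every monomial $y^jz^k$ of $g$ satisfies
\begin{equation}\label{triangle}
103j+169k\le17407m .
\end{equation}
\end{Proposition}

\begin{proof}
Put $\lambda_0=17407/59$. Choose finitely many generators $G_it^{r_i}$ of $R_s(\gp)$ over $S$, with $G_i\ne0$ homogeneous. By Proposition~\ref{curve}~(3), we can write $G_i=\Phi^{n_i}H_i$ with $f\nmid\overline{H_i}$. Put $s_i=\mu(\overline{H_i})$. Then $r_i\le7n_i+s_i$ by (\ref{order}) and Proposition~\ref{curve}~(2). If $s_i>0$ and $\deg H_i\le\lambda_0s_i$ for some $i$, we take $g=\overline{H_i}^{\,59}$ and $m=s_i$.

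Suppose that there is no such $i$. Then there is $\lambda>\lambda_0$ with $\deg H_i\ge\lambda s_i$ for all $i$. Hence $\gp^{(r)}$ is generated by products $\Phi^nH$, where $H$ is homogeneous and $\deg H\ge\lambda(r-7n)$. So the image of $\gp^{(r)}$ in $S/xS=K[y,z]$ lies in the ideal generated by the monomials
\begin{equation}\label{monomials}
(y^2z^{11})^n\,y^jz^k\qquad(n,j,k\ge0,\quad 103j+169k\ge\lambda(r-7n)).
\end{equation}
Consider the convex set
\[
N=\operatorname{conv}\left\{\left(\tfrac{\lambda}{103},0\right),\left(\tfrac27,\tfrac{11}7\right),\left(0,\tfrac{\lambda}{169}\right)\right\}+\bR_{\ge0}^2 .
\]
The exponent of each monomial (\ref{monomials}) lies in $rN$. This is clear if $7n\ge r$. If $7n<r$, it follows from convexity, because $n(2,11)\in7nN$ and $(j,k)\in(r-7n)N$.

Since $2065/7<\lambda_0<\lambda$, the point $(\frac27,\frac{11}7)$ lies below the line $103j+169k=\lambda$. So $\bR_{\ge0}^2\setminus N$ is the quadrilateral whose vertices are the origin and the three points above. Its area is
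\[
\frac12\left(\frac{\lambda}{103}\cdot\frac{11}7+\frac{\lambda}{169}\cdot\frac27\right)=\frac{5\lambda}{2\lambda_0}.
\]
The set $\bR_{\ge0}^2\setminus rN$ is covered by the unit squares whose lower left corners are its lattice points. Therefore
\[
\ell\bigl(S/(\gp^{(r)}+xS)\bigr)\ge\frac{5\lambda}{2\lambda_0}\,r^2 .
\]
On the other hand, $x$ is a nonzerodivisor on the one-dimensional ring $S/\gp^{(r)}$. The associativity formula for multiplicities gives
\[
\ell\bigl(S/(\gp^{(r)}+xS)\bigr)=\ell(S_\gp/\gp^rS_\gp)\cdot\ell\bigl(S/(\gp+xS)\bigr)=\frac{r(r+1)}2\cdot5 .
\]
As $\lambda>\lambda_0$, this is a contradiction for large $r$.
\end{proof}

\section{The proof of infinite generation}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $R_s(\gp)$ is Noetherian, and take $m$ and $g$ as in Proposition~\ref{huneke}. The exponents of $g$ lie in the triangle with vertices $(0,0)$, $(169m,0)$, $(0,103m)$. On this triangle, $\alpha$ takes its maximum $1859m$ only at $(169m,0)$, and $\beta$ takes its maximum $206m$ only at $(0,103m)$. Since
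\begin{equation}\label{tight}
1859m+206m=35\cdot59m ,
\end{equation}
Proposition~\ref{bezout} shows that $g$ attains both maxima. After scaling $g$, we have
\[
g_\alpha=\gamma y^{169m}\quad(\gamma\in K^\times),\qquad g_\beta=z^{103m}.
\]

Put $u=(D_3D_4^{14})^m$. Then $\mu(u)\ge59m$, and (\ref{expand}) gives
\[
u_\alpha=y^{7m}z^{99m},\quad\alpha(u)=1859m,\qquad u_\beta=z^{103m}.
\]
The difference $F=u-g$ therefore satisfies
\[
F_\alpha=y^{7m}(z^{99m}-\gamma y^{162m}),\quad \alpha(F)=1859m,\quad \beta(F)<206m,
\]
and $\mu(F)\ge59m$. By (\ref{tight}) and Proposition~\ref{bezout}, $F=fh$ for some $h\in K[y,z]$.

Because $\operatorname{char}K=0$, the polynomial $z^{99m}-\gamma y^{162m}$ has no repeated factor. So $(z^{11}+y^{18})^2$ does not divide $F_\alpha$, and $f$ does not divide $h$. We can thus apply Proposition~\ref{bezout} to $h$. Since $\mu(h)\ge59m-7$, it gives
\[
(1859m-220)+(\beta(F)-20)\ge35(59m-7),
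\]
that is, $\beta(F)\ge206m-5$. Moreover, $F_\beta=f_\beta h_\beta$ is a nonzero multiple of $y^2z+1$. Hence $F$ contains a monomial $y^jz^k$ with
\begin{equation}\label{forbidden}
j\ge2\qquad\text{and}\qquad 2k-j\ge206m-5 .
\end{equation}

Such a monomial does not occur in $g$. Indeed, (\ref{triangle}) and $j\ge2$ give $169k\le169\cdot103m-206$. So $k\le103m-2$ and $2k-j\le206m-6$.

It does not occur in $u$ either. By (\ref{expand}),
\begin{align*}
D_3&=z^5-3yz^3+(\text{terms of $\beta$-weight}\le0),\\
D_4&=z^7-5yz^5+(\text{terms of $\beta$-weight}\le4),
\end{align*}
and consequently
\[
u=z^{103m}-73m\,yz^{103m-2}+(\text{terms of $\beta$-weight}\le206m-10).
\]
Thus no monomial of $F=u-g$ satisfies (\ref{forbidden}). This contradiction proves the theorem.
\end{proof}

\begin{Remark}\label{family}
The same proof shows that $R_s(\gp_K(5,b,c))$ is not Noetherian in characteristic $0$ whenever $5,b,c$ are pairwise coprime and
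\[
c\equiv3b\pmod5,\qquad 18b<11c,\qquad(2b+11c)^2<245bc .
\]
These conditions imply $11c<19b$. The changes are as follows.

In Section~2, the congruence ensures that $Z$ and $f$ stay the same. The inequality $18b<11c$ gives $\deg\Phi=2b+11c$ and $\Phi\equiv y^2z^{11}\pmod x$.

In Section~3, take $\lambda_0=35bc/(2b+11c)$. The last condition says that $\deg\Phi/7<\lambda_0$. We obtain $g$ with $\mu(g)\ge(2b+11c)m$ and with exponents in the triangle $bj+ck\le35bcm$. The maxima of $\alpha$ and $\beta$ on this triangle are $385cm$ and $70bm$.

In Section~4, take $u=(D_3^pD_4^q)^m$ with $p=7(11c-18b)>0$ and $q=5(19b-11c)>0$. Then
\[
3p+4q=2b+11c,\qquad 95p+126q=385c,\qquad 10p+14q=70b,
\]
so $u$ again has the invariants of $g$. The binomial $F_\alpha$ is again a power of $y$ times a square-free polynomial, and we get a monomial of $F$ with $j\ge2$ and $2k-j\ge70bm-5$. It does not occur in $u$, as before. It does not occur in $g$, because $2b>c$.

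For example, the conditions hold for $(b,c)=(103+11n,\,169+18n)$ with $n\ge0$ and $n\not\equiv2\pmod5$.
\end{Remark}

\end{document}
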